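\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{sett}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title[Data assimilation for critical and supercritical SQG]{Data assimilation for the critical and supercritical surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

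\begin{abstract}
Jolly, Martinez and Titi proved that feedback nudging recovers solutions of the surface quasi-geostrophic equation when the dissipation has order $\gamma>1$. We treat the remaining range $0<\gamma\le1$. In the critical case $\gamma=1$ we prove global well-posedness and exponential synchronization for data of any size and any force bounded in $L^p$, $p>2$, at an explicit resolution that depends only on the size of the force. This statement is false for every $\gamma<1$, and also for $\gamma=1$, $p=2$: we construct smooth time-periodic counterexamples. For all $0<\gamma\le 1$ we prove synchronization with an arbitrary weak solution under a scale-invariant condition that involves only the force and the observations. The nudging strength required by this condition is optimal up to a constant, and so is the one in the subcritical theorem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

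Continuous data assimilation is the problem of recovering the state of a fluid from a model and an incomplete stream of measurements \cite{chj}. In the nudging method of Azouani, Olson and Titi \cite{aot}, one solves a second copy of the model, with a feedback term that penalizes its disagreement with the measurements. We study this method for the forced surface quasi-geostrophic (SQG) equation on $\T^2=\R^2/(2\pi\Z)^2$,
\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lam^\gamma\theta+\Ri^\perp\theta\cdot\nabla\theta=f,
\end{equation}
where $\kappa>0$, $\Lam=(-\Delta)^{1/2}$, $\Ri=\nabla\Lam^{-1}$ and $\Ri^\perp=(-\Ri_2,\Ri_1)$. The measurements are $J_h\theta$, where $J_h$ is a linear observation operator of resolution $h$. The nudged equation, with nudging parameter $\mu>0$, is
\begin{equation}\label{nudge}
\partial_t\eta+\kappa\Lam^\gamma\eta+\Ri^\perp\eta\cdot\nabla\eta=f-\mu J_h(\eta-\theta).
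\end{equation}
The scalar $\theta$ is the Neumann datum of a harmonic streamfunction $\Psi_\theta$ on $\T^2\times\R_+$, and
\[
\nm{\nabla(\Psi_\eta-\Psi_\theta)}{L^2(\T^2\times\R_+)}=\nm{\eta-\theta}{H^{-1/2}}.
\]
Convergence of $\eta$ to $\theta$ therefore recovers a three-dimensional flow from surface data.

Jolly, Martinez and Titi \cite{jmt} treated the subcritical range $1<\gamma\le2$. For data in $H^\sigma$, $\sigma>2-\gamma$, and $f\in H^{\sigma-\gamma/2}\cap L^p$ with $1-\sigma<2/p<\gamma-1$, they showed that \eqref{nudge} is globally well-posed and that $\eta-\theta\to0$ exponentially in $H^{\sigma-\eps}$, provided that
\begin{equation}\label{jmtcond}
\Big(\frac{\sup_t\nm{\theta}{L^p}}{\kappa}\Big)^{\gamma/(\gamma-1-2/p)}\lesssim\frac\mu\kappa\lesssim h^{-\gamma}.
\end{equation}
This condition degenerates at $\gamma=1$, which is the value produced by Ekman pumping. The later papers \cite{jmot,jmst} are also subcritical, and \cite{jmot} leaves the critical case open for every type of observation.

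We prove three theorems, which are stated in Section \ref{sect:main}.

\emph{The critical case} (Theorem \ref{thm:crit}). Let $\gamma=1$, $p>2$ and $G=\kappa^{-2}\sup_t\nm f{L^p}$. If
\[
e^{C(1+G)}\le\mu/\kappa\lesssim h^{-1},
\]
then \eqref{nudge} is globally well-posed and synchronizes exponentially, for all H\"older continuous initial data. For Sobolev data and forces as in \cite{jmt}, the convergence holds in $H^\sigma$ itself.

\emph{The whole range $0<\gamma\le1$} (Theorem \ref{thm:data}). Here $\theta$ may be any weak solution. We replace the norm of $\theta$ in \eqref{jmtcond} by H\"older or Besov norms of the known quantities $J_h\theta$ and $f$. The solution of \eqref{nudge} starting from zero is then global and regular, and every weak solution of \eqref{nudge} converges to $\theta$ exponentially.

\emph{Sharpness} (Theorem \ref{thm:fail} and Corollary \ref{coro:sharp}). The statement one would most like is Theorem \ref{thm:crit} for all $\gamma>0$. It is false. For every $\gamma<1$ there is $p>2$ such that, whatever $h$ and $\mu$ are, synchronization fails for a smooth force that is arbitrarily small in $L^p$. At $\gamma=1$ the restriction $p>2$ cannot be removed. The lower bounds on $\mu$ in \eqref{jmtcond} and in Theorem \ref{thm:data} are optimal up to a constant.

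The closest earlier results for $\gamma\le1$ concern determining modes. Cheskidov and Dai \cite{cd} defined a determining wavenumber for $0<\gamma<2$ in terms of all scales of the solutions. For $\gamma=1$ and time-independent $f\in L^\infty\cap H^1$ they bounded it by $G^{CG}$, with $p=\infty$, using the H\"older estimates of \cite{ctv,ccv}. Our estimates improve this to $e^{C(1+G)}$ and need only $f\in L^p$, $p>2$ (Remark \ref{rmk:modes}). This is the class of forces for which they constructed the global attractor \cite{cd2}. Conditions on the observed data alone were introduced by Biswas and Price \cite{bp} for the three-dimensional Navier--Stokes equations; see also \cite{bb}. Theorem \ref{thm:data} follows their strategy of proving regularity for the nudged solution instead of the reference solution.

We compare solutions in $H^{-1/2}$, as in \cite{resnick,marchand,jmt}. Global regularity of the unforced critical equation is due to \cite{cav,knv}. Our critical estimate combines the moduli of continuity of \cite{knv} with the idea, from \cite{cv,dksv}, of absorbing velocity increments into the dissipation. The added points are a logarithmic modulus with a small jump at the origin, related to the ``only small shocks'' property of \cite{cv}, and a splitting that handles unbounded forces.

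The counterexamples need a spatially localized instability. Unstable SQG vortices were first constructed by Castro, Faraco, Mengual and Solera \cite{cfms}, and were used in \cite{cfms,ms} to prove nonuniqueness with forces that are singular at the initial time. We give a different construction, based on the drift of a vortex in a strain field. We use the observation of \cite{cfms} that the linearized operator is skew-adjoint up to a compact commutator. We pass from linear to nonlinear solutions by Golovkin's device of absorbing the quadratic term into the force; see \cite{dm,ms}.

\section{Preliminaries}

\subsection{Function spaces and solutions}
Scalar unknowns and forces on the torus have mean zero, and $\nm\phi{H^r}=\nm{\Lam^r\phi}{L^2}$. Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $\Delta_j=0$ for $j<0$ and $S_j=\sum_{k\le j}\Delta_k$. Each of $\Delta_j$ and $\Ri^\perp\Delta_j$ is a convolution over $\R^2$ with a kernel of the form $\mathsf K_j=2^{2j}\mathsf K(2^j\cdot)$, where $\mathsf K$ is a Schwartz function with integral zero. We write
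\[
\nm\phi{B^s_q}=\sup_{j\ge0}2^{js}\nm{\Delta_j\phi}{L^q},\qquad C^\alpha=B^\alpha_\infty\quad(0<\alpha<1).
\]
The last space is the usual H\"older space. Bernstein's inequality gives $H^{1+\alpha}\subset B_q^{\alpha+2/q}\subset C^\alpha$ for $q\ge2$; see \cite{bcd}.

Both \eqref{sqg} and \eqref{nudge} have the form
\begin{equation}\label{master}
\partial_t\phi+\kappa\Lam^\gamma\phi+\nabla\cdot(\phi\,\Ri^\perp\phi)+\mu J_h\phi=F,\qquad\mu\ge0 .
\end{equation}
A \emph{weak solution} is a distributional solution that belongs to $C([0,\infty);H^{-1/2})$ and to $L^3(\T^2\times(0,T))$ for all $T$. No energy inequality is assumed; $L^3$ is the class in which the inviscid equation is known to conserve the $H^{-1/2}$ norm \cite{iv}. Note that $\theta$ is itself a solution of \eqref{nudge}.

\subsection{Interpolant observables}\label{sect:inter}
We subtract the mean from $J_h\phi$ if necessary. For $0<\gamma\le1$, we call $J_h$ \emph{admissible} if it is bounded from $L^2$ to $H^k$ for every $k$ and
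\begin{equation}\label{J1}
\nm{\phi-J_h\phi}{H^{-1/2}}\le c_Jh^{\gamma/2}\nm\phi{H^{(\gamma-1)/2}} .
\end{equation}
When $\gamma=1$, these are among the defining properties of the Type I and Type II operators of \cite{jmt}, so all such operators are admissible. In Theorem \ref{thm:data} we also assume, for a given pair $s,q$ and some $\beta\in(0,\gamma]$, that
\begin{equation}\label{J2}
\nm{\phi-J_h\phi}{B_q^{s-\beta}}\le c_Jh^\beta\nm\phi{B^s_q}.
\end{equation}
By the \emph{standard examples} we mean the smooth local averages and the rough and smooth modal projections considered in \cite{jmt}. The Appendix verifies both properties for them.

\subsection{Inequalities for fractional derivatives}
The constants $c,C$ depend only on the exponents and on $c_J$, unless we say otherwise.

\begin{lem}\label{lem:tri}
Let $0<\alpha<1$, let $u\in C^\alpha$ be a vector field, and let $\zeta\in L^2$. Then
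\[
\Big|\int\zeta\,u\cdot\Ri\zeta\,dx\Big|\le C\nm u{C^\alpha}\nm\zeta{H^{-\alpha/2}}^2 .
\]
\end{lem}

\begin{proof}
Put $\zeta_j=\Delta_j\zeta$ and $I_{jk}=\int u\cdot(\zeta_j\Ri\zeta_k+\zeta_k\Ri\zeta_j)\,dx$. The integral equals $\frac12\sum_{j,k}I_{jk}$. If $k\le j-3$, we may replace $u$ in $I_{jk}$ by $u-S_{j-4}u$. If $|j-k|\le2$, then $\Ri$ acts on both blocks as convolution with $\mathsf K_j=2^{2j}\mathsf K(2^j\cdot)$ for an odd Schwartz function $\mathsf K$, so
\[
I_{jk}=\iint \mathsf K_j(z)\cdot\big(u(x)-u(x-z)\big)\zeta_j(x)\zeta_k(x-z)\,dz\,dx .
\]
In all cases $|I_{jk}|\le C\nm u{C^\alpha}2^{-\alpha\max(j,k)}\nm{\zeta_j}{L^2}\nm{\zeta_k}{L^2}$. Since $2\max(j,k)=j+k+|j-k|$, Young's inequality for sequences finishes the proof.
\end{proof}

The next lemma is of a standard type. Its dissipative part is the Bernstein inequality of \cite{cmz}, with a constant independent of $q$; compare \cite{li}.

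\begin{lem}\label{lem:block}
Let $0<\gamma\le1$ and $\nu\ge0$, and let $\phi$ be a smooth solution of
\begin{equation}\label{geq}
\partial_t\phi+\kappa\Lam^\gamma\phi+\nu\phi+\Ri^\perp\phi\cdot\nabla\phi=g .
\end{equation}
Put $\Gamma_j=\sum_{k\le j}2^k\nm{\Delta_k\phi}{L^\infty}+2^j\sup_{k>j}\nm{\Delta_k\phi}{L^\infty}$. Then, for $2\le q\le\infty$ and $j\geq0$,
\begin{equation}\label{block}
\frac d{dt}\nm{\Delta_j\phi}{L^q}+(\nu+c_1\kappa2^{j\gamma})\nm{\Delta_j\phi}{L^q}\le\nm{\Delta_jg}{L^q}+C\Gamma_j\sum_{k\ge j-3}\nm{\Delta_k\phi}{L^q},
\end{equation}
where $c_1,C>0$ depend only on $\gamma$. For $q=\infty$ this is meant in Duhamel form. Moreover, $\Gamma_j\le C2^{j(1-\alpha)}\nm\phi{C^\alpha}$ for $0<\alpha<1$.
\end{lem}

\begin{proof}
Let $w=\Delta_j\phi$, $\phi^\flat=S_{j-4}\phi$ and $\phi^\sharp=\phi-\phi^\flat$, and split $u=\Ri^\perp\phi$ in the same way. Then $\partial_tw+u^\flat\cdot\nabla w+\kappa\Lam^\gamma w+\nu w=\Delta_jg-r_j$, where
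\[
r_j=[\Delta_j,u^\flat\cdot\nabla]\phi^\sharp+\Delta_j(u^\sharp\cdot\nabla\phi^\flat)+\nabla\cdot\Delta_j(u^\sharp\phi^\sharp).
\]
The first term equals $\int\nabla \mathsf K_j(z)\cdot(u^\flat(x-z)-u^\flat(x))\phi^\sharp(x-z)\,dz$, so its norm is at most $C\nm{\nabla u^\flat}{L^\infty}\nm{\phi^\sharp}{L^q}$. The norm of the second is at most $C\nm{\nabla\phi^\flat}{L^\infty}\nm{u^\sharp}{L^q}$. In the third, only products $\Delta_ku\,\Delta_l\phi$ with $k,l\ge j-3$ and $|k-l|\le6$ contribute. Hence $\nm{r_j}{L^q}$ is bounded by the last term of \eqref{block}.

Let $q<\infty$. By H\"older's inequality, $I(z):=\int|w(x)|^{q-2}w(x)(w(x)-w(x-z))\,dx\ge0$. Choose a Schwartz function $\rho\ge0$ with integral one and Fourier support in $|\xi|\le1/4$, and put $\rho_j=2^{2j}\rho(2^j\cdot)$. Then $\rho_j*w=0$ and $|z|^{-2-\gamma}\ge c2^{j\gamma}\rho_j(z)$. Therefore
\[
\int|w|^{q-2}w\,\Lam^\gamma w\,dx=c_\gamma\int_{\R^2}\frac{I(z)}{|z|^{2+\gamma}}\,dz\ge c_12^{j\gamma}\int_{\R^2}\rho_jI\,dz=c_12^{j\gamma}\nm w{L^q}^q .
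\]
The $L^q$ energy estimate gives \eqref{block}. Letting $q\to\infty$ in its Duhamel form gives the endpoint. The bound on $\Gamma_j$ follows by summing a geometric series.
\end{proof}

\begin{lem}\label{lem:nash}
Let $\mathcal U(t,\tau)$ be the solution operator of $\partial_t+u\cdot\nabla+\Lam$, where $u$ is smooth and divergence free. For $2\le r\le\infty$ and $\varphi$ of mean zero,
\[
\nm{\mathcal U(t,\tau)\varphi}{L^\infty}\le C(t-\tau)^{-2/r}e^{-(t-\tau)/2}\nm\varphi{L^r},
\]
with $C$ independent of $u$.
\end{lem}

\begin{proof}
This is Nash's argument. The operator $\mathcal U$ is a contraction on every $L^r$. The energy identity and the inequality $\nm\varphi{L^2}^3\le C\nm\varphi{L^1}\nm\varphi{H^{1/2}}^2$ bound it from $L^1$ to $L^2$ by $C/(t-\tau)$. The adjoint has the same form, so the same bound holds from $L^2$ to $L^\infty$. Interpolation gives the claim for $t-\tau\le1$. For longer times use $\nm{\mathcal U(t,\tau)\varphi}{L^2}\le e^{-(t-\tau)}\nm\varphi{L^2}$.
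\end{proof}

\section{Main Results and A Priori Estimates}\label{sect:main}

The following assumptions are in force except in Theorem \ref{thm:fail}, Corollary \ref{coro:sharp} and their proofs. Forces may depend on time.

\begin{sett}\leavevmode
\begin{enumerate}[(H1)]
\item $0<\gamma\le1$ and $1-\gamma<\alpha<1$. We put $\delta=\gamma-1+\alpha>0$.
\item $J_h$ is admissible.
\item $\mu h^\gamma\le c_0\kappa$, where $c_0>0$ is small and depends only on the exponents and on $c_J$.
\end{enumerate}
\end{sett}

\begin{thm}\label{thm:crit}
Let $\gamma=1$, $2<p\le\infty$ and $0<\alpha<1-2/p$. Suppose that $\theta_0\in C^\alpha$ and $G:=\kappa^{-2}\nm f{L^\infty(0,\infty;L^p)}<\infty$.
\begin{enumerate}[(i)]
\item Equation \eqref{sqg} has a unique weak solution $\theta$. For every $\eta_0\in C^\alpha$, equation \eqref{nudge} has a unique weak solution $\eta$. Both belong to $L^\infty(0,\infty;C^\alpha)$.
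\item There is $C_0=C_0(p,\alpha)$ such that, if $\mu\ge\kappa e^{C_0(1+G)}$, then every weak solution of \eqref{nudge} satisfies
\begin{equation}\label{sync}
\nm{\eta(t)-\theta(t)}{H^{-1/2}}\le Ae^{-\mu t/2}\nm{\eta_0-\theta_0}{H^{-1/2}},\qquad t\ge0,
\end{equation}
with a constant $A$ that does not depend on $\eta$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:data}
Let $2\le q\le\infty$ and $s=\alpha+2/q$, and assume \eqref{J2}. Let $\theta$ be any weak solution of \eqref{sqg}, and let $K>0$ satisfy
\[
\nm{J_h\theta(t)}{B^s_q}+\kappa^{-1}\nm{f(t)}{B_q^{s-\gamma}}\le K\qquad\text{for a.e. }t>0 .
\]
There is $C_0$, depending only on the exponents and on $c_J$, such that the following holds if
\begin{equation}\label{datacond}
\frac\mu\kappa\ge C_0\Big(\frac K\kappa\Big)^{\gamma/(\gamma-1+\alpha)} .
\end{equation}
\begin{enumerate}[(i)]
\item If $\nm{\eta_0}{B^s_q}\le K$, for instance if $\eta_0=0$, then \eqref{nudge} has a unique weak solution, and $\nm{\eta(t)}{B^s_q}\le CK$ for all $t\ge0$.
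\item Every weak solution of \eqref{nudge}, with any initial value, satisfies
\[
\nm{\eta(t)-\theta(t)}{H^{-1/2}}\le e^{-\mu t/2}\big(\nm{\eta_0}{H^{-1/2}}+\nm{\theta_0}{H^{-1/2}}\big),\qquad t\geq0.
\]
\end{enumerate}
\end{thm}

Formally, \eqref{jmtcond} is the case $\alpha=-2/p$ of \eqref{datacond} and (H3).

\begin{coro}\label{coro:strong}
Assume either the hypotheses of Theorem \ref{thm:crit}(ii) with $\eta_0\in C^\alpha$, or those of Theorem \ref{thm:data} with $\nm{\theta_0}{B^s_q},\nm{\eta_0}{B^s_q}\le K$. Then $\nm{\eta(t)-\theta(t)}{L^\infty}=O(e^{-c\mu t})$. If in addition $\theta_0,\eta_0\in H^\sigma$ and $f\in L^\infty(0,\infty;H^{\sigma-\gamma/2})$ for some $\sigma>0$, then
\[
\eta\in L^\infty(0,\infty;H^\sigma)\cap L^2_{\rm loc}([0,\infty);H^{\sigma+\gamma/2}),\qquad\nm{\eta(t)-\theta(t)}{H^\sigma}=O(e^{-c\mu t}).
\]
\end{coro}

\begin{rmk}
In \cite{jmt} one has $\sigma>2-\gamma$, $\eta_0\in H^\sigma$, $f\in H^{\sigma-\gamma/2}$, and $\theta$ is bounded in $H^\sigma$. For $\gamma=1$ these assumptions imply those of Theorem \ref{thm:crit}, with $p=4$ and $\alpha$ small. For $\gamma<1$, $\alpha\le\sigma-1$ and the standard examples, they provide a number $K$ as in Corollary \ref{coro:strong} that is independent of $h$. Thus both theorems of \cite{jmt} extend to all $\gamma>0$. When $\gamma<1$, boundedness of $\theta$ is a hypothesis, and the value of $\mu$ that guarantees regularity of $\eta$ depends also on $\eta_0$.
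\end{rmk}

\begin{thm}\label{thm:fail}
Let $0<\gamma\le2$. There are $N_0$ and $C$, depending only on $\gamma$, with the following property. Let $J_h$ be bounded from $L^2$ to every $H^k$, with
\begin{equation}\label{Jpos}
\langle J_h\phi,\phi\rangle\ge0,\qquad\nm{J_h\phi}{L^2}\le\nm\phi{L^2}.
\end{equation}
Let $N\ge N_0$ and $0\le\mu\le\kappa N^\gamma$. Then there are smooth $f,\theta,\eta$, periodic or constant in time, that solve \eqref{sqg} and \eqref{nudge}, such that $\eta-\theta$ is periodic or constant in time and not identically zero, and
\begin{equation}\label{sizes}
\sup_t\nm{\theta}{H^r}\le C\kappa N^{\gamma-2+r},\qquad\sup_t\nm{f}{H^r}\le C\kappa^2N^{2\gamma-2+r},\qquad0\le r\le2 .
\end{equation}
\end{thm}

\begin{coro}\label{coro:sharp}
Let $J_h$ be one of the standard examples, and let $2\le p\le\infty$.
\begin{enumerate}[(a)]
\item Suppose that $2\gamma-1<2/p$. For all $h,\mu,\eps>0$, synchronization fails for a smooth force with $\sup_t\nm f{L^p}\le\eps$. If $2\gamma-1=2/p$, the same holds with $C\kappa^2$ in place of $\eps$. In particular, Theorem \ref{thm:crit} extends neither to any $\gamma<1$ nor to $p=2$, whatever function of $G$ replaces $e^{C_0(1+G)}$.
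\item Suppose that $2\gamma-1<2/p$. For all $h,\eps>0$ there is a smooth force with $\sup_t\nm f{L^p}\le\eps$ for which \eqref{sqg} has two distinct smooth time-periodic solutions whose observations vanish identically. Hence no other algorithm can succeed either.
\item The lower bounds on $\mu$ in \eqref{jmtcond} and \eqref{datacond} are optimal up to a constant factor, in the class of forces that are bounded in time.
\end{enumerate}
\end{coro}

\begin{rmk}
Two questions remain open. At $\gamma=1$, Theorem \ref{thm:fail} shows that $\mu/\kappa\gtrsim G^{1/(1-2/p)}$ is necessary for large $G$, and we do not know whether the exponential in Theorem \ref{thm:crit} is needed. For $\gamma<1$, we do not know whether a bound on $f$ in a sufficiently strong norm gives unconditional synchronization. By Proposition \ref{prop:stab} below, this would follow from an absorbing ball in $C^\alpha$ for the supercritical equation.
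\end{rmk}

\subsection{Stability in $H^{-1/2}$}
By \eqref{J1}, (H3) and Young's inequality,
\begin{equation}\label{coerc}
\mu\langle J_h\zeta,\Lam^{-1}\zeta\rangle\ge\frac{3\mu}4\nm\zeta{H^{-1/2}}^2-\frac\kappa4\nm\zeta{H^{(\gamma-1)/2}}^2 .
\end{equation}

\begin{prop}\label{prop:stab}
Let $\phi_1,\phi_2$ be weak solutions of \eqref{master} with forces $F_1,F_2$, where $F_1-F_2\in L^1_{\rm loc}([0,\infty);H^{-1/2})$. Suppose that $\nm{\phi_2(t)}{C^\alpha}\le X$ for $t\ge t_0$. Then $\zeta=\phi_1-\phi_2$ satisfies
\[
\nm{\zeta(t)}{H^{-1/2}}\le e^{a(t-t_0)}\nm{\zeta(t_0)}{H^{-1/2}}+\int_{t_0}^te^{a(t-\tau)}\nm{F_1-F_2}{H^{-1/2}}\,d\tau,\qquad a=C\kappa\Big(\frac X\kappa\Big)^{\gamma/\delta}-\frac{3\mu}4 .
\]
\end{prop}

\begin{proof}
The nonlinear term in the equation for $\zeta$ is the divergence of $\phi_1\Ri^\perp\zeta+\zeta\Ri^\perp\phi_2\in L^{3/2}_{t,x}$. Test the equation with $\Lam^{-1}S_n^2\zeta$. Since $\Ri S_n^2\zeta\to\Ri\zeta$ in $L^3_{t,x}$, we may let $n\to\infty$. Using $\Ri^\perp\zeta\cdot\Ri\zeta=0$, we find that $\nm\zeta{H^{-1/2}}^2$ is locally absolutely continuous and
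\[
\frac12\frac d{dt}\nm\zeta{H^{-1/2}}^2+\kappa\nm\zeta{H^{(\gamma-1)/2}}^2+\mu\langle J_h\zeta,\Lam^{-1}\zeta\rangle=\int\zeta\,\Ri^\perp\phi_2\cdot\Ri\zeta\,dx+\langle F_1-F_2,\Lam^{-1}\zeta\rangle .
\]
By Lemma \ref{lem:tri}, the integral is at most $CX\nm\zeta{H^{-\alpha/2}}^2$. Young's inequality gives
\[
CX|\xi|^{1-\alpha}\le\frac\kappa2|\xi|^\gamma+C'\kappa(X/\kappa)^{\gamma/\delta}.
\]
Apply this to each Fourier mode, then use \eqref{coerc} and Gronwall's inequality.
\end{proof}

\subsection{$L^p$ to $C^\alpha$ uniform bounds in the critical case}

\begin{prop}\label{prop:holder}
Let $\gamma=1$, $2<p\le\infty$ and $0<\alpha<1-2/p$. Let $\phi$ be a smooth solution of \eqref{geq} on $[0,T)$ with $\nu=0$, $\sup_t\nm g{L^p}\le\kappa^2G$ and $\nm{\phi(0)}{C^\alpha}\le\kappa R$. There are $X_0$ and $t_*$, depending only on $p,\alpha,G,R$, such that
\[
\nm{\phi(t)}{C^\alpha}\le\kappa X_0\quad(0\le t<T),\qquad\nm{\phi(t)}{C^\alpha}\le\kappa e^{C(1+G)}\quad(t_*/\kappa\le t<T),
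\]
where $C=C(p,\alpha)$.
\end{prop}

After rescaling $\phi$ and $t$ we may take $\kappa=1$. We may also take $p<\infty$. For $b,\ell>0$, put
\[
m_\ell[\varphi]=\max_{x,y\in\R^2}\Big\{\varphi(x)-\varphi(y)-b\log\Big(1+\frac{|x-y|}\ell\Big)\Big\}.
\]
The next lemma makes the oscillation small at a scale that depends only logarithmically on the H\"older norm.

\begin{lem}\label{lem:osc}
There is $b_0=b_0(\alpha)\in(0,1/e)$ such that, for $0<b\le b_0$, the following holds with a constant $C_b=C(b,p,\alpha)$. Let $M\ge1$ and $X\ge1/b$. Suppose that on $[t_0,t_2]$
\[
\nm\phi{L^\infty}\le M,\qquad\nm g{L^p}\le M,\qquad\nm\phi{C^\alpha}\le X .
\]
If $0<\ell\le\ell(M,X):=e^{-C_bM}(\log X)^{-C_b}$, then on this interval
\[
m_\ell[\phi(t)]\le2b+\max\big\{b,\ e^{-(t-t_0)}m_\ell[\phi(t_0)]\big\}.
\]
\end{lem}

\begin{proof}
In this proof the constants $C$ do not depend on $b$. Let $u=\Ri^\perp\phi$.

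\emph{Step 1: splitting the force.} Fix $p_1\in(2,p)$. A smooth truncation at height $Z\ge1$, followed by subtraction of means, gives $g=g_1+g_2$ with $g_1,g_2$ smooth and
\[
\operatorname{osc}g_1\le4Z,\qquad\nm{g_2}{L^{p_1}}\le2Z^{1-p/p_1}M^{p/p_1}.
\]
Put $\phi_2(t)=\int_{t_0}^t\mathcal U(t,\tau)g_2(\tau)\,d\tau$ and $\phi_1=\phi-\phi_2$. By Lemma \ref{lem:nash}, the choice $Z=(CMb^{-1}\log X)^C$ ensures that $\nm{\phi_2}{L^\infty}\le b/\log X\le b$. Also,
\[
\partial_t\phi_1+u\cdot\nabla\phi_1+\Lam\phi_1=g_1,\qquad\phi_1(t_0)=\phi(t_0),\qquad\nm{\phi_1}{L^\infty}\le2M .
\]
Let $n$ be the least integer with $2^{n\alpha}\ge X/b$. Then $n+1\le C\log X$, and so
\begin{equation}\label{usplit}
\nm{u-\Ri^\perp S_n\phi_1}{L^\infty}\le C(n+1)\nm{\phi_2}{L^\infty}+CX2^{-n\alpha}\le Cb .
\end{equation}
The function $m(t)=m_\ell[\phi_1(t)]$ is Lipschitz. It suffices to show that $m'\le-m$ at every point of differentiability at which $m>b$.

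\emph{Step 2: the dissipation controls the increments.} Fix such a time and a maximizing pair $x,y$. Put $r=|x-y|>0$ and $\omega=\phi_1(x)-\phi_1(y)\ge m>b$. By maximality,
\[
d(z):=\omega-\phi_1(x+z)+\phi_1(y+z)\ge0,\qquad D:=\Lam\phi_1(x)-\Lam\phi_1(y)=\frac1{2\pi}\int_{\R^2}\frac{d(z)}{|z|^3}\,dz .
\]
Let $P$ be the identity or $\Ri^\perp$, and put $e_k=|P\Delta_k\phi_1(x)-P\Delta_k\phi_1(y)|$. The kernel of $P\Delta_k$ has integral zero and is bounded by $C2^{-k}|z|^{-3}$. Hence $e_k\le C2^{-k}D$.

Maximality also gives, for all $x'$ and $z$,
\[
|\phi_1(x'+z)-\phi_1(x')|\le m+b\log\Big(1+\frac{|z|}\ell\Big)\le\omega+b\log\Big(1+\frac{|z|}r\Big)\le\omega\Big(1+\sqrt{|z|/r}\Big).
\]
If $2^kr\le1$, it follows that $e_k\le r\nm{\nabla P\Delta_k\phi_1}{L^\infty}\le C(2^kr)^{1/2}\omega$. Splitting the sum at $2^kr=\eps\in(0,1]$, we obtain
\[
\sum_{k\ge0}e_k\le C\eps^{-1}rD+C\eps^{1/2}\omega .
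\]
When $P$ is the identity, the left side is at least $\omega$. Taking $\eps$ small gives the first inequality below. The case $P=\Ri^\perp$, together with \eqref{usplit} and $b<\omega$, then gives the second:
\begin{equation}\label{incr}
\omega\le C_1rD,\qquad|u(x)-u(y)|\le C_1rD .
\end{equation}
Here $C_1\ge1$ depends only on $\alpha$.

\emph{Step 3: the maximum principle.} At the maximizing pair, $\nabla\phi_1(x)=\nabla\phi_1(y)$, and this vector has length $b/(\ell+r)$. If $b\le b_0:=1/(4C_1)$, then
\[
m'\le-D+\frac br|u(x)-u(y)|+4Z\le-\frac34D+4Z .
\]
Since $b\log(1+r/\ell)\le\omega\le4M$, we have $r\le\ell e^{4M/b}$. Choose $C_b$ so large that $\ell(M,X)^{-1}\ge16C_1Zb^{-1}e^{4M/b}$. Then \eqref{incr} gives $D\ge16Zm/b\ge16Z$. Therefore $m'\le-D/2\le-m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
\emph{Step 1: small oscillation gives a H\"older bound.} Suppose that $\ell\le1\le M$ and that, on $[t_1,t_2]$, we have $m_\ell[\phi]\le3b$, $\nm\phi{L^\infty}\le M$ and $\nm g{L^p}\le M$. Then $\nm{\Delta_k\phi}{L^\infty}\le Cb$ whenever $2^k\ell\ge1$. Hence $\Gamma_j\le Cb2^j+CM/\ell$, which is at most $Cb2^j$ if $2^j\ge M/(b\ell)$. Also $\nm{\Delta_jg}{L^\infty}\le C2^{j(1-\alpha)}M$. Put
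\[
Y(t)=\nm{\phi(t)}{C^\alpha},\qquad\overline Y(t)=e^{-c_1(t-t_1)/2}Y(t_1)+\frac{CM^2}{b\ell}.
\]
Use \eqref{block} when $2^j\ge M/(b\ell)$, and the $L^\infty$ bound otherwise. For every $j\geq0$ we get
\[
2^{j\alpha}\nm{\Delta_j\phi(t)}{L^\infty}\le\overline Y(t)+Cb\int_{t_1}^t2^je^{-c_12^j(t-\tau)}Y(\tau)\,d\tau .
\]
Since $\overline Y(\tau)\le e^{c_1(t-\tau)/2}\overline Y(t)$, the number $\Sigma=\sup_{[t_1,t_2]}Y/\overline Y$ satisfies $\Sigma\le1+Cb\Sigma$. We now fix $b\le b_0$ so that $Cb\le1/2$. Then
\begin{equation}\label{osc2hol}
Y(t)\le2e^{-c_1(t-t_1)/2}Y(t_1)+CM^2/\ell,\qquad t_1\le t\le t_2 .
\end{equation}

\emph{Step 2: the uniform bound.} Lemma \ref{lem:nash} gives
\begin{equation}\label{linf}
\nm{\phi(t)}{L^\infty}\le CRe^{-t/2}+CG .
\end{equation}
Take $M=C(1+G+R)$. There is $\ell_0=\ell_0(R,\alpha,b)>0$ such that $m_\ell[\phi(0)]\le b$ for $\ell\le\ell_0$. Indeed, nearby pairs are controlled by the H\"older bound, and all other pairs by the logarithm. Given $t_2<T$, let $X=\max\{1/b,\sup_{[0,t_2]}Y\}$ and $\ell=\min\{\ell_0,\ell(M,X)\}$. By Lemma \ref{lem:osc} we may use \eqref{osc2hol} with $t_1=0$. This gives $X\le C(G,R)(\log X)^{C_b}$. Hence $X\le X_0$, independently of $t_2$.

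\emph{Step 3: the absorbing ball.} By \eqref{linf}, after a time depending only on $R$ we may take $M=C(1+G)$. Suppose that $Y\le X$ from some later time $t_0$ on, where $X\ge1/b$. Let $\ell=\ell(M,X)$. Since $m_\ell[\phi(t_0)]\le2M$, Lemma \ref{lem:osc} gives $m_\ell[\phi]\le3b$ from time $t_1=t_0+\log(2M/b)$ on. By \eqref{osc2hol}, after a further time $C\log X$,
\[
Y\le2+CM^2e^{C_bM}(\log X)^{C_b}\le e^{C_2M}\sqrt X,
\]
where we take $C_2$ so large that $e^{C_2}\ge1/b$. Starting from $X_0$, the iterates of $X\mapsto e^{C_2M}\sqrt X$ are below $2e^{2C_2M}$ after a number of steps that depends only on $X_0$.
\end{proof}

\subsection{Uniform bounds from the observed data}

\begin{prop}\label{prop:data}
Let $q,s$ be as in Theorem \ref{thm:data}, and assume \eqref{J2} and \eqref{datacond}. Let $\phi$ be a smooth solution of \eqref{master} on $[0,T)$ with
\[
\nm{\phi(0)}{B^s_q}\le K,\qquad2^{js}\nm{\Delta_jF(t)}{L^q}\le K(\mu+\kappa2^{j\gamma})\quad\text{for all }j,t .
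\]
Then $\nm{\phi(t)}{B^s_q}\le CK$ on $[0,T)$, with $C$ independent of $C_0$.
\end{prop}

\begin{proof}
Define $N$ by $\mu=\kappa N^\gamma$. Put $\nu_j=\mu+\kappa2^{j\gamma}$ and $X(t)=\sup_{[0,t]}\nm\phi{B^s_q}$. The equation is \eqref{geq} with $\nu=\mu$ and $g=F+\mu(\phi-J_h\phi)$. Since $\beta$ and $1-\alpha$ lie in $(0,\gamma]$,
\[
\mu(2^jh)^\beta\le(Nh)^\beta\nu_j,\qquad2^{j(1-\alpha)}\le\kappa^{-1}N^{-\delta}\nu_j .
\]
By \eqref{J2}, the right side of \eqref{block}, multiplied by $2^{js}$, is therefore at most
\[
\nu_j\big(K+c_J(Nh)^\beta X+C\kappa^{-1}N^{-\delta}X^2\big).
\]
The damping coefficient in \eqref{block} is at least $c\nu_j$. Integrating and taking the supremum over $j$, we get
\[
X\le C_3\big(K+(Nh)^\beta X+\kappa^{-1}N^{-\delta}X^2\big)
\]
with $C_3\ge1$. By (H3) and \eqref{datacond} we may assume that $C_3(Nh)^\beta\le1/4$ and $12C_3^2K\le\kappa N^\delta$. The inequality then excludes the value $X=3C_3K$. Since $X$ is continuous and $X(0)\le K$, we have $X<3C_3K$.
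\end{proof}

\subsection{$C^\alpha$ to $H^\sigma$ uniform bounds}
That a $C^\alpha$ bound with $\alpha>1-\gamma$ gives regularity is due to Constantin and Wu \cite{cw}. We need a forced version that is uniform in time.

\begin{prop}\label{prop:sob}
Let $\sigma>0$ and $0<\eps<\min\{\gamma/2,\delta\}$. Let $\phi$ be a smooth solution of \eqref{geq} on $[0,T)$ with $\nu=0$. Suppose that $\nm{\phi(0)}{H^\sigma}$, $\sup_t\nm\phi{C^\alpha}$ and $\sup_t\nm g{H^{\sigma-\gamma/2}}$ are at most $X$. Then
\[
\sup_{0\le t<T}\Big(\nm{\phi(t)}{H^\sigma}^2+\frac1{1+t}\int_0^t\nm\phi{H^{\sigma+\gamma/2}}^2\,d\tau\Big)+\sup_{1\le t<T}\nm{\phi(t)}{H^{\sigma+\eps}}\le C_X,
\]
where $C_X$ depends only on $X$, $\kappa$ and the exponents.
\end{prop}

\begin{proof}
Take $q=2$ in \eqref{block}, multiply by $2^{2j\sigma}\nm{\Delta_j\phi}{L^2}$ and sum. For $\mathcal E=\sum_j2^{2j\sigma}\nm{\Delta_j\phi}{L^2}^2\sim\nm\phi{H^\sigma}^2$ we obtain
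\[
\mathcal E'+c\kappa\nm\phi{H^{\sigma+\gamma/2}}^2\le C_X+CX\nm\phi{H^{\sigma+(1-\alpha)/2}}^2 .
\]
Since $1-\alpha<\gamma$ and $\nm\phi{L^2}\le CX$, interpolation absorbs the last term at the cost of a constant $C_X$. This proves the first two bounds. Inserting the $H^\sigma$ bound into \eqref{block} gives, for $t\ge1$,
\[
2^{j\sigma}\nm{\Delta_j\phi(t)}{L^2}\le C_X\big(e^{-c_1\kappa2^{j\gamma}}+2^{-j\gamma/2}+2^{-j\delta}\big),
\]
which proves the third.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proofs of Theorems \ref{thm:crit} and \ref{thm:data}}

\subsubsection*{Construction of solutions}
In \eqref{master}, mollify the initial value in $x$, and mollify $F$ in $x$ and forward in $t$. This increases none of the norms used above. Since $J_h$ is bounded on every $H^k$, the classical energy method gives a local smooth solution, which continues as long as its $H^3$ norm is bounded. By Proposition \ref{prop:sob} with $g=F-\mu J_h\phi$, it continues as long as its $C^\alpha$ norm is bounded.

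Suppose that we have a $C^\alpha$ bound that is uniform in time and in the mollification. Then the approximations are global, and their time derivatives are bounded in $H^{-2}$. A subsequence converges locally uniformly to a weak solution, which inherits all the uniform bounds. By Proposition \ref{prop:stab} it is the only weak solution with its initial value. For existence and uniqueness it thus suffices to find the uniform $C^\alpha$ bound.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For \eqref{sqg} the bound is Proposition \ref{prop:holder}, which also gives
\begin{equation}\label{absorb}
\nm{\theta(t)}{C^\alpha}\le\kappa e^{C(1+G)},\qquad t\ge t_*/\kappa .
\end{equation}
For \eqref{nudge}, the force $F=f+\mu J_h\theta$ is bounded in $L^p$. Let $\phi$ be a smooth approximation. Testing with $\Lam^{-1}\phi$ and using \eqref{coerc}, we get
\[
\frac12\frac d{dt}\nm\phi{H^{-1/2}}^2+\frac{3\mu}4\nm\phi{H^{-1/2}}^2\le\nm F{H^{-1/2}}\nm\phi{H^{-1/2}} .
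\]
So $\phi$ is uniformly bounded in $H^{-1/2}$. Testing with $\phi$ gives
\[
\frac12\frac d{dt}\nm\phi{L^2}^2+\kappa\nm\phi{H^{1/2}}^2\le C'\big(1+\nm\phi{L^2}^2\big)\le C'\big(1+\nm\phi{H^{1/2}}\nm\phi{H^{-1/2}}\big),
\]
with $C'$ independent of time and of the mollification. So $\phi$ is uniformly bounded in $L^2$. Consequently $g=F-\mu J_h\phi$ is uniformly bounded in $L^p$, and Proposition \ref{prop:holder} applies again. This proves (i).

For (ii), regard $\eta$ and $\theta$ as two solutions of \eqref{nudge}, and use Proposition \ref{prop:stab} with $\phi_2=\theta$. Up to time $t_*/\kappa$ take $X=\kappa X_0$. From then on use \eqref{absorb}, which gives $a\le-\mu/2$ if $C_0$ is large.
\end{proof}

\begin{rmk}\label{rmk:modes}
Let $\theta_1,\theta_2$ be two solutions of \eqref{sqg} as in Theorem \ref{thm:crit}, and let $h\le c_0e^{-C_0(1+G)}$. They solve \eqref{master} with $\mu=\kappa e^{C_0(1+G)}$ and $F_i=f+\mu J_h\theta_i$. By Proposition \ref{prop:stab}, $J_h(\theta_1-\theta_2)\to0$ in $L^2$ implies $\theta_1-\theta_2\to0$ in $H^{-1/2}$. In particular, the modes with $|k|\le e^{C(1+G)}$ are determining.
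\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:data}]
The force $F=f+\mu J_h\theta$ satisfies the hypothesis of Proposition \ref{prop:data}. This gives the uniform bound and proves (i). Let $\eta^*$ be the solution with initial value zero. Apply Proposition \ref{prop:stab} with $\phi_2=\eta^*$ and $X=CK$. By \eqref{datacond}, $a\le-\mu/2$ if $C_0$ is large. Hence every weak solution $\phi$ of \eqref{nudge} satisfies
\[
\nm{\phi(t)-\eta^*(t)}{H^{-1/2}}\le e^{-\mu t/2}\nm{\phi(0)}{H^{-1/2}} .
\]
Taking $\phi=\eta$ and $\phi=\theta$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:strong}]
By uniqueness, both $\theta$ and $\eta$ arise from the construction above; in the second case we regard $\theta$ as a solution of \eqref{nudge}. So both are bounded in $C^\alpha$. Under the additional hypotheses, both inherit the bounds of Proposition \ref{prop:sob}. Interpolating the $C^\alpha$ and $H^{\sigma+\eps}$ bounds with the decay in $H^{-1/2}$ gives the result.
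\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
A vortex placed at a hyperbolic stagnation point drifts away when it is displaced. We first express this as an exact obstruction to solving a resolvent equation on $\R^2$. We then transfer the obstruction to large tori, with dissipation and nudging.

\subsubsection*{A vortex in a strain field}
Fix a radial function $\Theta\in C_c^\infty(\{|x|<1\})$ with $\Theta\ge0$ and $\Theta\not\equiv0$. On $\R^2$, let $U=\Ri^\perp\Theta$ and $V=U+\lambda(x_1,-x_2)$.

\begin{lem}\label{lem:vortex}
If $\lambda>0$ is small, then no $\varphi\in L^2(\R^2)$ satisfies, in the sense of distributions,
\begin{equation}\label{resolv}
\lambda\varphi+V\cdot\nabla\varphi+\Ri^\perp\varphi\cdot\nabla\Theta=\partial_1\Theta .
\end{equation}
\end{lem}

\begin{proof}
We have $V=\nabla^\perp\Upsilon$, where $\Upsilon=\Lam^{-1}\Theta-\lambda x_1x_2$. The radial function $\Lam^{-1}\Theta=(2\pi|x|)^{-1}*\Theta$ is strictly decreasing in $|x|$ for $|x|>1$. So $\max_{|x|=3}\Upsilon<\min_{|x|=2}\Upsilon$ when $\lambda$ is small. Choose a smooth function $\vartheta$ that equals $1$ near $\Upsilon(\{|x|=2\})$ and $0$ near $\Upsilon(\{|x|=3\})$. Let $\chi$ equal $1$ for $|x|\le2$, $\vartheta(\Upsilon)$ for $2\le|x|\le3$, and $0$ for $|x|\ge3$. Then $\chi$ is smooth and $V\cdot\nabla\chi=0$.

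Suppose that $\varphi$ solves \eqref{resolv}. Then $w=(1-\chi)\varphi\in L^2$ solves $\lambda w+V\cdot\nabla w=0$. The field $V$ is smooth and globally Lipschitz, and its flow $\Xi_t$ preserves area. For a test function $\psi$, the integral $\int w\,(\psi\circ\Xi_t)\,dx$ is bounded in $t$ and equals $e^{\lambda t}\int w\psi\,dx$. Hence $w=0$, and $\varphi$ has compact support.

We may therefore test \eqref{resolv} with $x_1$. This gives
\[
\lambda\int x_1\varphi-\int(U_1+\lambda x_1)\varphi-\int\Theta\,(\Ri^\perp\varphi)_1=-\int\Theta .
\]
The left side vanishes, because $\int\Theta\,\Ri^\perp\varphi=-\int U\varphi$. The right side does not.
\end{proof}

Fix such a $\lambda$. The next lemma is a resolvent bound of Carleman type. Its constant does not depend on the size of the matrix.

\begin{lem}\label{lem:matrix}
Let $A$ be a square matrix with no eigenvalue of negative real part. Suppose that there is a matrix $A_0$, of rank at most $r$ and norm at most $B$, such that $\re\langle(A-A_0)v,v\rangle\ge-\frac\lambda4|v|^2$ for all $v$. Then $\lVert(\lambda+A)^{-1}\rVert\le C(\lambda,r,B)$.
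\end{lem}

\begin{proof}
For $\re z>\lambda/2$, the matrix $\mathcal G(z)=(z+A-A_0)^{-1}$ has norm at most $2/\re z$, and $z+A=(I+A_0\mathcal G(z))\mathcal G(z)^{-1}$. Thus $d(z)=\det(I+A_0\mathcal G(z))$ is holomorphic and has no zeros in this half-plane. Moreover,
\[
|d(z)|\le d_0:=(1+4B/\lambda)^r,\qquad|d(\lambda+4B)|\ge2^{-r}.
\]
Harnack's inequality for the nonnegative harmonic function $\log(d_0/|d|)$ gives $|d(\lambda)|\ge c(\lambda,r,B)>0$. At most $r$ singular values of $I+A_0\mathcal G(\lambda)$ exceed $1$, and none exceeds $1+4B/\lambda$. So the smallest one is at least $|d(\lambda)|/d_0$.
\end{proof}

\subsubsection*{A neutral mode on large tori}
We generate the strain by a second, much wider, profile. Let $\varrho\neq0$ have a nonnegative radial Fourier transform in $C_c^\infty(\R^2\setminus\{0\})$. Then $\partial_1^2\partial_2^2\varrho(0)>0$. A suitable multiple $W$ of $\Lam\partial_1\partial_2\varrho$ therefore satisfies
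\[
\Ri^\perp W=(x_1,-x_2)+O(|x|^3),\qquad\nabla W(0)=0,
\]
and both $W$ and $\Ri^\perp W$ are Schwartz functions.

For $L\ge1$ let $\T_L=\R^2/(2\pi L\Z)^2$. For a Schwartz function $\Phi$, let $\Phi^L$ be its periodization with the mean removed:
\[
\Phi^L(x)=(2\pi L)^{-2}\sum_{\xi\in L^{-1}\Z^2\setminus\{0\}}\widehat\Phi(\xi)e^{i\xi\cdot x}.
\]
For $n\ge1$ and $L\ge n^2$, define on $\T_L$
\[
\overline\Theta=\big(\Theta+\lambda nW(\cdot/n)\big)^L,\qquad\mathcal T\varphi=\Ri^\perp\overline\Theta\cdot\nabla\varphi+\Ri^\perp\varphi\cdot\nabla\overline\Theta .
\]
The operator $\mathcal T$ acts on complex functions of mean zero. As $n\to\infty$ with $L\ge n^2$,
\begin{equation}\label{locconv}
\Ri^\perp\overline\Theta\to V,\qquad\nabla\overline\Theta\to\nabla\Theta\qquad\text{locally uniformly on }\R^2 .
\end{equation}
For the part coming from $\Theta$, this is convergence of Riemann sums. For the other part it follows from the expansion of $W$ at the origin, since the nontrivial translates in the periodization tend to zero by rapid decay.

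\begin{prop}\label{prop:neutral}
Let $0<\gamma\le2$. There is an integer $n\geq1$ with the following property. Let $L\ge n^2$. Let $E$ be bounded from $L^2(\T_L)$ to every $H^k(\T_L)$, with $\re\langle E\varphi,\varphi\rangle\ge0$ and $\nm E{L^2\to L^2}\le1/n$. Then there are $a\in[0,1]$, $\omega\in\R$ and a smooth $\varphi\ne0$ such that
\[
\mathcal L_a\varphi:=\big(n^{-1}\Lam^\gamma+a\mathcal T+E\big)\varphi=i\omega\varphi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: uniform compactness.} We claim that $\frac12(\mathcal T+\mathcal T^*)$ is within distance $\lambda/4$ of an operator of rank at most $r$ and norm at most $B$, where $r$ and $B$ do not depend on $n$ or $L$.

The transport term is skew-adjoint. Consider $\varphi\mapsto\Ri^\perp\varphi\cdot\nabla\Phi^L$, for a fixed Schwartz function $\Phi$ and any $L\ge1$. In the orthonormal Fourier basis, the $(\xi,\xi')$ entry of its Hermitian part has modulus at most
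\[
CL^{-2}|\xi-\xi'|\,|\widehat\Phi(\xi-\xi')|\,\Big|\frac\xi{|\xi|}-\frac{\xi'}{|\xi'|}\Big|\le\frac{C_\Phi L^{-2}}{(1+|\xi-\xi'|)^3(1+|\xi|)} .
\]
Let $R\ge1$. By Schur's test, the rows with $|\xi|>R$ form an operator of norm at most $C_\Phi/R$. The other rows form an operator of Hilbert--Schmidt norm at most $C_\Phi R$, which has at most $C_\Phi^2R^4$ singular values above $1/R$. Taking $R$ large gives the required approximation, to any prescribed accuracy and uniformly in $L$. Apply this with $\Phi=\Theta$ on $\T_L$, and with $\Phi=\lambda W$ on $\T_{L/n}$. By dilation, the second operator is unitarily equivalent to the contribution of $\lambda nW(\cdot/n)$ on $\T_L$. The claim follows.

\emph{Step 2: instability.} For integers $Q$, let $P_Q$ be the projection onto $0<|\xi|\le Q$, and regard $A_Q=P_Q\mathcal L_1P_Q$ as a matrix. We claim that there is $n$ such that, for all $L$ and $E$ as in the statement, $A_Q$ has an eigenvalue of negative real part for infinitely many $Q$.

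Suppose not. Then for each $n$ there are $L_n$ and $E_n$ such that $A_Q$ has no such eigenvalue when $Q$ is large. By Step 1 and Lemma \ref{lem:matrix}, $(\lambda+A_Q)^{-1}$ is bounded independently of $n$ and $Q$. Apply it to $P_Q\partial_1\Theta^{L_n}$ and take a weak limit as $Q\to\infty$. We obtain $\varphi_n$ with
\begin{equation}\label{resn}
(\lambda+n^{-1}\Lam^\gamma+\mathcal T+E_n)\varphi_n=\partial_1\Theta^{L_n},\qquad\nm{\varphi_n}{L^2(\T_{L_n})}\le C .
\end{equation}
Restrict $\varphi_n$ and $\Ri^\perp\varphi_n$ to $[-\pi L_n,\pi L_n]^2$ and extend them by zero. Along a subsequence they converge weakly in $L^2(\R^2)$, to $\varphi$ and $v$ say. We have $v=\Ri^\perp\varphi$. To see this, test against $\psi$ with $\widehat\psi\in C_c^\infty(\R^2\setminus\{0\})$. Such functions are dense in $L^2$, and for them $\Ri^\perp\psi$ is a Schwartz function and $\Ri^\perp(\psi^L)=(\Ri^\perp\psi)^L$.

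Now test \eqref{resn} against a fixed function in $C_c^\infty(\R^2)$. The terms containing $n^{-1}\Lam^\gamma$ and $E_n$ tend to zero. By \eqref{locconv}, $\varphi$ solves \eqref{resolv}. This contradicts Lemma \ref{lem:vortex}.

\emph{Step 3: crossing the imaginary axis.} Fix $n$ as in Step 2, and fix $L$ and $E$. All eigenvalues of $P_Q\mathcal L_0P_Q$ have positive real part. By continuity of eigenvalues, for infinitely many $Q$ there are $a_Q\in[0,1]$, $\omega_Q\in\R$ and $\varphi_Q=P_Q\varphi_Q$ with
\[
P_Q\mathcal L_{a_Q}\varphi_Q=i\omega_Q\varphi_Q,\qquad\nm{\varphi_Q}{L^2}=1 .
\]
Take the real part of the $H^k$ inner product with $\varphi_Q$, for an integer $k\ge0$. The top-order transport term vanishes, and we get $\nm{\varphi_Q}{H^{k+\gamma/2}}^2\le C_k\nm{\varphi_Q}{H^k}^2$ with $C_k$ independent of $Q$. By interpolation, $\varphi_Q$ is bounded in every $H^k$. Hence $\omega_Q$ is bounded too, and a subsequence converges to the required $a,\omega,\varphi$.
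\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $n$ be as in Proposition \ref{prop:neutral}, and take $N_0=n^2$ and $L=N$. Let $E$ be the operator $\mu J_h/(n\kappa N^\gamma)$, transferred to $\T_N$ by the dilation $x\mapsto Nx$. By \eqref{Jpos} and $\mu\le\kappa N^\gamma$, the proposition applies and gives $a,\omega,\varphi$. We may assume that $\re\varphi\ne0$. On $\T^2$, put
\[
\bar\theta(x)=an\kappa N^{\gamma-1}\overline\Theta(Nx),\qquad\zeta(x,t)=\re\big(e^{-in\kappa N^\gamma\omega t}\varphi(Nx)\big).
\]
Then
\begin{equation}\label{lin}
\partial_t\zeta+\kappa\Lam^\gamma\zeta+\Ri^\perp\bar\theta\cdot\nabla\zeta+\Ri^\perp\zeta\cdot\nabla\bar\theta+\mu J_h\zeta=0 .
\end{equation}
For $\eps>0$ let $\theta=\bar\theta-\eps\zeta$ and $\eta=\bar\theta+\eps\zeta$, and define $f$ by \eqref{sqg}. The terms quadratic in $\zeta$ cancel in $\Ri^\perp\eta\cdot\nabla\eta-\Ri^\perp\theta\cdot\nabla\theta$. So \eqref{lin} says exactly that $\eta$ solves \eqref{nudge}.

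Since $n$ is fixed, $\overline\Theta$ and $\Ri^\perp\overline\Theta$ are bounded in $L^2\cap L^\infty(\T_N)$ uniformly in $N$, as is each of their derivatives. By scaling, $\bar\theta$ and
\[
\bar f:=\kappa\Lam^\gamma\bar\theta+\Ri^\perp\bar\theta\cdot\nabla\bar\theta
\]
satisfy \eqref{sizes}. If $\eps$ is small enough, so do $\theta$ and $f$, with twice the constant.
\end{proof}

\begin{rmk}
The time-dependent part of $f$ can be made arbitrarily small. Under (H1)--(H3), the estimate \eqref{sync} already fails for the time-independent force $\bar f$ and its steady state $\bar\theta$. Indeed, $\bar\theta+\eps\zeta$ solves the corresponding nudged equation up to a force of size $O(\eps^2)$. By Proposition \ref{prop:stab}, a weak solution with the same initial value differs from it by $O(\eps^2)$ in $H^{-1/2}$ on bounded time intervals. Dividing \eqref{sync} by $\eps$ and letting $\eps\to0$ would show that $\zeta$ decays, which it does not.
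\end{rmk}

\begin{proof}[Proof of Corollary \ref{coro:sharp}]
By \eqref{sizes} and the Gagliardo--Nirenberg inequality,
\[
\nm\theta{L^p}\le C\kappa N^{\gamma-1-2/p},\qquad\nm f{L^p}\le C\kappa^2N^{2\gamma-1-2/p}.
\]
Part (a) follows by taking $N$ large.

For (b), choose an integer $m$ such that $J_h$ annihilates all functions of mean zero and period $2\pi/m$ in each variable; see the Appendix. Theorem \ref{thm:fail} with $\mu=0$ gives two solutions of \eqref{sqg}. Apply to both the symmetry
\[
\theta\mapsto m^{\gamma-1}\theta(mx,m^\gamma t),\qquad f\mapsto m^{2\gamma-1}f(mx,m^\gamma t),
\]
and take $N$ large with $m$ fixed.

For (c), take $\mu=\kappa N^\gamma$, with $N\ge N_0$ and $h$ arbitrary. The bound on $\nm\theta{L^p}$ shows that the left side of \eqref{jmtcond} is at most $C\mu/\kappa$. In the setting of Theorem \ref{thm:data},
\[
\nm{J_h\theta}{B^s_q}+\kappa^{-1}\nm f{B_q^{s-\gamma}}\le C\nm\theta{H^{1+\alpha}}+C\kappa^{-1}\nm f{H^{1+\alpha-\gamma}}\le C\kappa N^\delta=:K,
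\]
so $(K/\kappa)^{\gamma/\delta}\le C\mu/\kappa$. In both cases the lower bound on $\mu$ holds with a fixed small constant, and synchronization fails.
\end{proof}

\appendix
\section{The standard examples}

Let $0<\gamma\le1$, $0<\alpha<1$ and $s=\alpha+2/q$. We check that each example is admissible and satisfies \eqref{Jpos}. For the indicated values of $q$, which are the ones we use with that example, it also satisfies \eqref{J2} and is bounded on $B^s_q$ uniformly in $h$. Each example has finite rank and smooth range, so it maps $L^2$ to every $H^k$.

\subsection{Local averages ($q=\infty$)}
Let $h=2\pi/m$ with $m$ an integer. Tile $\R^2$ by squares $Q_i$ of side $h$, and let $\psi_i$ be the mollification of the indicator function of $Q_i$ at scale $h/10$. As in \cite{aot,jmt}, put
\[
J_h\phi=\sum_i\Big(h^{-2}\int\phi\psi_i\,dy\Big)\psi_i .
\]
The kernel $h^{-2}\sum_i\psi_i(x)\psi_i(y)$ is symmetric, nonnegative and positive semidefinite, and its integral in each variable is one. So $J_h$ preserves the mean and satisfies \eqref{Jpos}. It annihilates functions of mean zero and period $2\pi/m$. The kernel is supported in $|x-y|\le2h$, is bounded by $Ch^{-2}$, and has gradient bounded by $Ch^{-3}$. Hence
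\begin{equation}\label{ptw}
|\phi-J_h\phi|(x)+h|\nabla J_h\phi|(x)\le Ch^{-2}\int_{|z|\le2h}|\phi(x+z)-\phi(x)|\,dz .
\end{equation}
It follows that $I-J_h$ is uniformly bounded on $L^2$ and on $H^1$, and hence on $H^{1/2}$. It also has norm at most $Ch^{1/2}$ from $H^{1/2}$ to $L^2$. By interpolation,
\[
\nm{\phi-J_h\phi}{H^{(1-\gamma)/2}}\le Ch^{\gamma/2}\nm\phi{H^{1/2}}.
\]
Since $J_h$ is symmetric, the dual estimate is \eqref{J1}.

The right side of \eqref{ptw} is at most $Ch^\alpha\nm\phi{C^\alpha}$. Using the bound on $\phi-J_h\phi$ when $2^jh\le1$, and the bound on $\nabla J_h\phi$ otherwise, we get
\[
2^{j\alpha}\nm{\Delta_j(\phi-J_h\phi)}{L^\infty}\le C\min\{(2^jh)^\alpha,1\}\nm\phi{C^\alpha}.
\]
This gives uniform boundedness on $C^\alpha$, and \eqref{J2} with $\beta=\min\{\alpha,\gamma\}$.

\subsection{Modal projections}
Let $J_h$ be the square Fourier partial sum of order comparable to $1/h$, with $2\le q<\infty$, or a smooth Littlewood--Paley cutoff at that frequency, with $2\le q\le\infty$. In both cases $J_h$ is a Fourier multiplier that is bounded on $L^q$, and hence on $B^s_q$, uniformly in $h$. Its symbol takes values in $[0,1]$, equals one for $|k|\le c/h$, and vanishes for $|k|\ge C/h$. Plancherel's theorem gives \eqref{J1} and \eqref{Jpos}. Since $\Delta_j(I-J_h)=0$ unless $2^jh\ge c/2$, \eqref{J2} holds with $\beta=\gamma$. Finally, $J_h$ annihilates functions of mean zero and period $2\pi/m$ whenever $m\ge C/h$.

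\end{document}
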